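# A SHORT PROOF OF THE LOGARITHMIC SOBOLEV INEQUALITY FOR ZERO-RANGE DYNAMICS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Dai Pra and Posta that zero-range dynamics in a box of side $L$ has logarithmic Sobolev constant $O(L^2)$, uniformly in the number of particles.

**1. Introduction.** Place $N$ particles in the box $\Lambda=[0,L]^d\cap\mathbb Z^d$, and let a site holding $k$ particles send one of them to each neighbor at rate $c(k)$. This Markov chain is the zero-range process. Write $\nu_\Lambda^N$ for its reversible measure and $\mathcal E_{\nu_\Lambda^N}$ for its Dirichlet form. Suppose that $c$ is Lipschitz and increases over long intervals, though not necessarily at every step. Landim, Sethuraman and Varadhan [15] showed that the inverse spectral gap is then $O(L^2)$, uniformly in $N$. Dai Pra and Posta [10] obtained the stronger inequality

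$$\operatorname{Ent}_{\nu_\Lambda^N}(f)\le CL^2\,\mathcal E_{\nu_\Lambda^N}(\sqrt f,\sqrt f).\tag{1.1}$$

Their proof uses the duplication method of Cancrini, Martinelli and Roberto [5]. One cuts the box in two and studies the conditional expectation of $f$ given the number of particles in one half. The discrete gradient of this function contains covariances, and most of the work goes into bounding them. A first induction, in the companion paper [11], gives uniformity in $N$. A second one gives the factor $L^2$, by means of two-blocks estimates, uniform local limit theorems and the spectral gap of [15], with separate arguments for different densities.

The result was extended to inhomogeneous rates in [14]. Caputo and Posta [8] built on its proof to obtain the modified logarithmic Sobolev inequality on the complete graph. For rates that increase uniformly at every step, the modified inequality now has short proofs by coupling, due to Hermon and Salez [13] and to Caputo, Münch and Salez [7]. These proofs need monotonicity, and the passage from the modified inequality to (1.1) given in [16] loses a factor $\log(N|\Lambda|)$. We know of no earlier proof of (1.1), under the hypotheses of [10], that avoids the covariance estimates.

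The closest precedent for our argument is [13], where the covariances are removed by coupling the canonical measures with $m$ and $m+1$ particles so that the configurations differ by one particle. That construction uses monotone rates. We replace it by two observations.

The first is that an approximate coupling always exists. Let the sites fill up independently, in such a way that at time $t$ each has the grand canonical law with fugacity $t$. Then the law of the first $m$ particles is within a constant factor of the canonical measure, for all $m$ and all volumes.

The second is that a constant factor is harmless. Changing a function by a bounded factor changes its entropy by at most a constant factor and a multiple of its mean, and Rothaus' inequality removes the latter error. The Poincaré inequality needed there follows from the same construction, because the sites fill up independently.

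The result is a single induction that covers all densities and all dimensions. It uses no local limit theorem, no two-blocks estimate and no earlier result on zero-range processes. In particular, it reproves the spectral gap bounds of [15] and [6].

The duplication scheme and the use of Rothaus' inequality are taken from [5, 10]. Our construction resembles the continuous-time embedding of urns of Athreya and Karlin [2]. For continuous spins, Barthe and Milman [3] transfer inequalities from product measures to conditioned ones by a different method. Other borrowed devices are credited where they appear.

Section 2 states the theorem. Section 3 deduces it from three propositions, which are proved in Sections 4, 5 and 6.

**2. Notation and main result.** For a probability measure $\mu$, we write $\mu[f]$ for the mean, $\mu[f,g]$ for the covariance, and $\operatorname{Ent}_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $\mathbb N=\{0,1,\dots\}$. For a function $u$ on $\mathbb N$, put $\nabla u(m)=u(m)-u(m-1)$ and $u(m)!=u(1)\cdots u(m)$, with $u(0)!=1$.

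The rate function $c:\mathbb N\to[0,\infty)$ satisfies $c(0)=0$, $c_*:=\inf_{k\ge1}c(k)>0$, and the two conditions of [10].

CONDITION 2.1 (LG). $|c(k+1)-c(k)|\le a_1$ for all $k$.

CONDITION 2.2 (M). There are an integer $k_0\ge1$ and $a_2>0$ such that $c(j)-c(i)\ge a_2$ whenever $j-i\ge k_0$.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $a_1,a_2,k_0,c_*$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Put $\kappa=a_2/(2k_0)$. For $j-i\ge k_0$, Condition 2.2 gives $c(j)-c(i)\ge a_2\lfloor (j-i)/k_0\rfloor\ge\kappa(j-i)$. Together with Condition 2.1, this shows that $c(k)\asymp k$ and that

$$\kappa(j-i)\le c(j)-c(i)+(\kappa+a_1)k_0\,\mathbf 1(j-i<k_0),\qquad i<j.\tag{2.1}$$

Let $V$ be a finite nonempty set. For $\eta\in\mathbb N^V$ and $A\subset V$, put $\bar\eta_A=\sum_{x\in A}\eta_x$. The *canonical measure* on $\{\eta:\bar\eta_V=N\}$ is

$$\nu_V^N(\eta)=\frac1{Z_V^N}\prod_{x\in V}\frac1{c(\eta_x)!},$$

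where $Z_V^N$ is the normalization. Let $\delta^x$ be the configuration with a single particle at $x$, and let $\partial_{xy}g(\eta)=g(\eta-\delta^x+\delta^y)-g(\eta)$. We use the nearest-neighbor Dirichlet form, for $V\subset\mathbb Z^d$, and the complete-graph form:

$$\mathcal E_{\nu_V^N}(g,g)=\frac12\sum_{\substack{x,y\in V\\x\sim y}}\nu_V^N[c(\eta_x)(\partial_{xy}g)^2],\qquad \mathcal D_V^N(g)=\frac1{|V|}\sum_{x,y\in V}\nu_V^N[c(\eta_x)(\partial_{xy}g)^2].$$

THEOREM 2.3. *Under Conditions 2.1 and 2.2 there is a constant $C$, depending only on $d$ and on $a_1,a_2,k_0,c_*$, such that* (1.1) *holds for all $L\ge2$, $N\ge1$ and $f\ge0$.*

REMARK 2.4. This is Theorem 2.1 of [10], where the dependence on $k_0$ and $c_*$ is not displayed. Neither can be dropped. If $c(1)=\varepsilon\le1$ and $c(k)=k-1$ for $k\ge2$, the constant for $N=1$ is proportional to $1/\varepsilon$. If $c(k)=\lceil k/k_0\rceil$, taking for $f$ the indicator that all particles sit in one corner and letting $N\to\infty$ gives $CL^2\ge (k_0\log2)/d$. In both examples $a_1=a_2=1$.

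We use three standard facts, all found in [1].

* *Tensorization.* If $\mu=\bigotimes_i\mu_i$, then $\mu[g,g]\le\sum_i\mu[\mu_i[g,g]]$ and $\operatorname{Ent}_\mu(g^2)\le\sum_i\mu[\operatorname{Ent}_{\mu_i}(g^2)]$.
* *Rothaus' inequality.* $\operatorname{Ent}_\mu(g^2)\le\operatorname{Ent}_\mu((g-\mu[g])^2)+2\mu[g,g]$.
* *The two-point inequality.* $\operatorname{Ent}_\mu(\psi^2)\le\frac12(\psi(1)-\psi(0))^2$ for every probability $\mu$ on $\{0,1\}$.

Tensorizing the last one gives, for the binomial law $\beta$ with parameters $N$ and $p$,

$$\operatorname{Ent}_\beta(\psi^2)\le\frac1{2p}\sum_{m=1}^Nm\beta(m)(\nabla\psi(m))^2.\tag{2.2}$$

Finally, for $N\ge1$ put $\alpha_V^N=Z_V^{N-1}/Z_V^N$. The change of variables $\eta=\zeta+\delta^x$ shows that $\alpha_V^N=\nu_V^N[c(\eta_x)]\asymp N/|V|$, and that

$$\nu_V^N[c(\eta_x)(\partial_{xy}g)^2]=\alpha_V^N\,\nu_V^{N-1}\big[(g(\zeta+\delta^x)-g(\zeta+\delta^y))^2\big].\tag{2.3}$$

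**3. Outline of the proof.** In Steps 1 and 4, $V$ is the disjoint union of two sets $A$ and $B$ with $|A|,|B|\ge|V|/3$, and $\nu=\nu_V^N$ with $N\ge1$.

3.1. *Step* 1: *cutting the box.* For a rectangle $V\subset\mathbb Z^d$, let $s(V)\in[0,\infty]$ be the least constant such that $\operatorname{Ent}_{\nu_V^N}(g^2)\le s(V)\mathcal E_{\nu_V^N}(g,g)$ for all $N$ and all real $g$. Suppose that $A$ and $B$ are rectangles too. We have

$$\operatorname{Ent}_\nu(g^2)=\nu\big[\operatorname{Ent}_{\nu[\cdot|\bar\eta_A]}(g^2)\big]+\operatorname{Ent}_\nu(\nu[g^2|\bar\eta_A]).$$

Since $\nu[\,\cdot\,|\bar\eta_A=m]=\nu_A^m\otimes\nu_B^{N-m}$, tensorization gives

$$\operatorname{Ent}_\nu(g^2)\le (s(A)\vee s(B))\,\mathcal E_\nu(g,g)+\operatorname{Ent}_\nu(\nu[g^2|\bar\eta_A]).\tag{3.1}$$

It remains to bound the last term.

3.2. *Step* 2: *adding particles one at a time.* The following proposition is our main tool.

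PROPOSITION 3.1. *Let $V$ be a finite nonempty set.*

1. *There is a random sequence $X_1,X_2,\dots$ in $V$ such that the configurations $\sigma_m=\delta^{X_1}+\dots+\delta^{X_m}$ satisfy*

$$P[\sigma_m=\zeta,\ X_{m+1}=x]\asymp\frac{\nu_V^m(\zeta)}{|V|}\tag{3.2}$$

*for all $m\ge0$, $x\in V$ and $\zeta$ with $\bar\zeta_V=m$.*

2. *There is a function $r_V$ on $\mathbb N$ with $r_V(0)=0$ such that, for all $m\ge0$,*

$$r_V(m+1)-r_V(m)\asymp\frac1{|V|},\qquad Z_V^m\asymp\frac1{r_V(m)!}.\tag{3.3}$$

Summing (3.2) over $x$ shows that the law of $\sigma_m$ is within a constant factor of $\nu_V^m$. Part 2 says that a whole block has, up to a constant factor, the weights of a single site with increasing rates.

3.3. *Step* 3: *two auxiliary inequalities.* The first is the Poincaré inequality on the complete graph.

PROPOSITION 3.2. *For all $V$, $N\ge1$ and $g$, we have $\nu_V^N[g,g]\lesssim\mathcal D_V^N(g)$.*

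The second concerns two sites with increasing rates.

PROPOSITION 3.3. *Let $u,v:\mathbb N\to[0,\infty)$ vanish at $0$ and have all their increments in $[1/K,K]$. For $N\ge1$, let $\pi$ be the probability on $\{0,\dots,N\}$ proportional to $1/(u(m)!\,v(N-m)!)$. Then, for all $\varphi$,*

$$\operatorname{Ent}_\pi(\varphi^2)\le C_K\Big(\sum_{m=1}^Nm\pi(m)(\nabla\varphi(m))^2+\pi[\varphi^2]\Big),$$

*where $C_K$ depends only on $K$.*

3.4. *Step* 4: *the entropy of the conditional expectation.* We now combine Propositions 3.1 and 3.3.

COROLLARY 3.4. *For every $g$,*

$$\operatorname{Ent}_\nu(\nu[g^2|\bar\eta_A])\lesssim\mathcal D_V^N(g)+\nu[g^2].$$

PROOF. Assume $\nu[g^2]=1$. Put

$$\gamma(m)=\nu[\bar\eta_A=m]=\frac{Z_A^mZ_B^{N-m}}{Z_V^N},\qquad F(m)=\nu[g^2|\bar\eta_A=m].$$

We replace both by comparable objects. Let $\pi$ be as in Proposition 3.3, with $u=|V|r_A$ and $v=|V|r_B$. By (3.3), we can take $K\lesssim1$, and $\gamma\asymp\pi$.

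Next, take independent sequences as in Proposition 3.1 for $A$ and for $B$, and define

$$\xi_m=\sigma^A_m+\sigma^B_{N-m},\qquad\varphi(m)=E[g(\xi_m)^2]^{1/2}.$$

By (3.2), $F\asymp\varphi^2$, and hence $\pi[\varphi^2]\asymp1$. Using $z\log_+z\le z\log z+1$ and then Proposition 3.3, we get

$$\begin{aligned}\operatorname{Ent}_\gamma(F)\le\gamma[F\log_+F]&\lesssim\pi[\varphi^2(1+\log_+\varphi^2)]\\&\lesssim 1+\operatorname{Ent}_\pi(\varphi^2)\lesssim1+\sum_{m=1}^Nm\gamma(m)(\nabla\varphi(m))^2.\end{aligned}\tag{3.4}$$

The configurations $\xi_m$ and $\xi_{m-1}$ differ by one jump. Indeed, with $\zeta=\sigma^A_{m-1}+\sigma^B_{N-m}$,

$$\xi_m=\zeta+\delta^{X^A_m},\qquad\xi_{m-1}=\zeta+\delta^{X^B_{N-m+1}}.$$

The triangle inequality in $L^2(P)$ and (3.2) therefore give

$$\begin{aligned}(\nabla\varphi(m))^2&\le E\big[(g(\xi_m)-g(\xi_{m-1}))^2\big]\\&\lesssim\frac1{|A||B|}\sum_{x\in A,\,y\in B}(\nu_A^{m-1}\otimes\nu_B^{N-m})\big[(g(\zeta+\delta^x)-g(\zeta+\delta^y))^2\big]\\&=\frac1{|A||B|\alpha_A^m}\sum_{x\in A,\,y\in B}\nu\big[c(\eta_x)(\partial_{xy}g)^2\,\big|\,\bar\eta_A=m\big].\end{aligned}$$

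The last line is the change of variables of (2.3), carried out in $A$. Since $|A||B|\alpha_A^m\asymp m|V|$, the sum in (3.4) is $\lesssim\mathcal D_V^N(g)$. $\square$

3.5. *Concluding the proof.* Let $V$ be a rectangle whose sides contain $\ell_1,\dots,\ell_d$ sites, and let $\ell=\max_i\ell_i$. Every $\chi:V\to\mathbb R$ satisfies

$$\frac1{|V|}\sum_{x,y\in V}(\chi(x)-\chi(y))^2\le\frac{\ell^2}2\sum_{\substack{x,y\in V\\x\sim y}}(\chi(x)-\chi(y))^2.$$

For a segment this is the Cauchy–Schwarz inequality. The general case follows by tensorization, since the left side is $2|V|$ times the variance of $\chi$ under the uniform law. As in [12], we apply it to $\chi(x)=g(\zeta+\delta^x)$ and use (2.3), obtaining

$$\mathcal D_V^N(g)\le\ell^2\,\mathcal E_{\nu_V^N}(g,g).\tag{3.5}$$

If $\ell=1$, then $s(V)=0$. Otherwise, cut a longest side into parts with $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$ sites. Both numbers lie in $[\ell/3,2\ell/3]$, so Steps 1 and 4 apply to the resulting rectangles $A$ and $B$. Apply (3.1) and Corollary 3.4 to $g-\nu[g]$, and then use Rothaus' inequality and Proposition 3.2. This gives

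$$\operatorname{Ent}_\nu(g^2)\le(s(A)\vee s(B))\,\mathcal E_\nu(g,g)+C_0\mathcal D_V^N(g),$$

with $C_0$ depending only on $a_1,a_2,k_0,c_*$. By (3.5),

$$s(V)\le (s(A)\vee s(B))+C_0\ell^2.$$

Passing from $V$ to $A$ or $B$ lowers $\sum_i\ell_i^2$ by at least $5\ell^2/9$. Induction on $|V|$ therefore yields $s(V)\le2C_0\sum_i\ell_i^2$. In particular $s(\Lambda)\le2C_0d(L+1)^2$, and Theorem 2.3 follows by taking $g=\sqrt f$. $\square$

**4. The growth process: proof of Proposition 3.1.** For $t>0$, let

$$\mu_t(k)=\frac{t^k}{Z(t)\,c(k)!},\qquad k\in\mathbb N,$$

be the one-site grand canonical law. It is indexed here by the fugacity $t$, not by the density. Under $\mu_t$ we write $\eta$ for the occupation number, and we put $\rho(t)=\mu_t[\eta]=tZ'(t)/Z(t)$. The normalization $Z$ is an entire function because $c(k)\asymp k$, and $Z(t)\ge e^{t/a_1}$ because $c(k)\le a_1k$.

4.1. *A one-site estimate.* Define

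$$\tau_t(k)=\frac{\mu_t[\eta,\mathbf 1(\eta>k)]}{t\,\mu_t(k)}.\tag{4.1}$$

Up to the factor $t$, this is the discrete Stein kernel of $\mu_t$.

LEMMA 4.1. *There are constants $0<\tau_-\le\tau_+<\infty$, depending only on $a_1,a_2,k_0,c_*$, such that $\tau_-\le\tau_t(k)\le\tau_+$ for all $t>0$ and $k\in\mathbb N$.*

PROOF. Every $\mu_t$-integrable $h$ satisfies

$$\mu_t[h,\mathbf 1(\eta>k)]=\sum_{i\le k<j}\mu_t(i)\mu_t(j)\,(h(j)-h(i)).\tag{4.2}$$

Since $c(j)\mu_t(j)=t\mu_t(j-1)$, we have $\mu_t[c]=t$ and

$$\mu_t[c,\mathbf 1(\eta>k)]=t\sum_{j>k}(\mu_t(j-1)-\mu_t(j))=t\mu_t(k).$$

Thus $\tau_t(k)$ is the ratio of the sums (4.2) for $h(j)=j$ and for $h=c$. Condition 2.1 gives $\tau_t(k)\ge1/a_1$ at once.

For the upper bound, by (2.1) it suffices to show that $\mu_t(i)\mu_t(j)\lesssim t\mu_t(k)$ for each of the at most $k_0^2$ pairs with $i\le k<j$ and $j-i<k_0$. Recall that $c(l)\asymp l$. If $t\le k+1$, then

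$$\mu_t(j)=\mu_t(k)\prod_{l=k+1}^j\frac t{c(l)}\lesssim t\mu_t(k).$$

If $t>k+1$, then

$$\mu_t(i)=\mu_t(k)\prod_{l=i+1}^k\frac{c(l)}t\lesssim\mu_t(k)\le t\mu_t(k).$$

In each case the other factor of $\mu_t(i)\mu_t(j)$ is at most $1$. $\square$

Differentiating the power series gives $\frac d{dt}\mu_t[h]=\mu_t[\eta,h]/t$ for $h$ of polynomial growth. As $\eta=\sum_{k\ge0}\mathbf 1(\eta>k)$, it follows that

$$\frac d{dt}\mu_t[\eta>k]=\tau_t(k)\mu_t(k),\qquad\rho'(t)=\sum_{k\ge0}\tau_t(k)\mu_t(k)\in[\tau_-,\tau_+].\tag{4.3}$$

4.2. *Construction, and proof of part* 1. Let $n=|V|$, and let $(U_x)_{x\in V}$ be independent and uniform on $(0,1)$. For $k\ge1$, the map $t\mapsto\mu_t[\eta\ge k]$ is a smooth increasing bijection from $(0,\infty)$ to $(0,1)$. Let $S_{x,k}$ be the time at which it equals $U_x$. We say that the $k$th particle of site $x$ is born at time $S_{x,k}$.

These times increase strictly to infinity with $k$. The number $\eta_x(t)$ of particles born at $x$ during $[0,t]$ has law $\mu_t$. By (4.3), $S_{x,k+1}$ has density $t\mapsto\tau_t(k)\mu_t(k)$, so almost surely no two births are simultaneous.

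List all the births in $V$ in chronological order. Let $T_1<T_2<\cdots$ be their times and $X_1,X_2,\dots$ their sites. Fix $m\ge0$ and $\zeta$ with $\bar\zeta_V=m$. The event $\{\sigma_m=\zeta,\ X_{m+1}=x\}$ says that, at time $S_{x,\zeta_x+1}$, each site $y\ne x$ holds $\zeta_y$ particles. On this event $T_{m+1}=S_{x,\zeta_x+1}$. By independence of the sites,

$$\begin{aligned}P[\sigma_m=\zeta,\ X_{m+1}=x,\ T_{m+1}\in dt]&=\tau_t(\zeta_x)\prod_{y\in V}\mu_t(\zeta_y)\,dt\\&=\tau_t(\zeta_x)\,\nu_V^m(\zeta)\,Z_V^m\,\frac{t^m}{Z(t)^n}\,dt.\end{aligned}$$

Put

$$J_m=\int_0^\infty\frac{t^m}{Z(t)^n}\,dt,\qquad q_{m+1}(dt)=\frac{t^m}{J_m\,Z(t)^n}\,dt.$$

Sum over $\zeta$ and $x$, integrate over $t$, and use Lemma 4.1. Since the total probability is $1$,

$$n\,Z_V^mJ_m\asymp1.\tag{4.4}$$

Substituting back, we get

$$P[\sigma_m=\zeta,\ X_{m+1}=x,\ T_{m+1}\in dt]\asymp\frac1n\,\nu_V^m(\zeta)\,q_{m+1}(dt).\tag{4.5}$$

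Integration over $t$ proves (3.2).

4.3. *Proof of part* 2. Let $q_0$ be the point mass at $0$, and let $r_V(m)$ be the mean of $q_m$. For $m\ge1$ we have $r_V(m)=J_m/J_{m-1}$. By (4.4) and $Z_V^0=1$,

$$r_V(m)!=J_m/J_0\asymp1/Z_V^m.$$

For $m\ge1$, the derivative of $t^mZ(t)^{-n}$ is $(m-n\rho(t))\,t^{m-1}Z(t)^{-n}$, and its integral over $(0,\infty)$ vanishes. Hence $q_m[\rho]=m/n$. This also holds for $m=0$, since $\rho(0)=0$.

Moreover, $q_{m+1}[h]\ge q_m[h]$ for every nondecreasing $h$ of at most linear growth. This is clear for $m=0$. For $m\ge1$ it holds because the density $dq_{m+1}/dq_m$ is proportional to $t$, hence increasing. By (4.3) we may take $h(t)=\rho(t)-\tau_-t$ and $h(t)=\tau_+t-\rho(t)$. This gives

$$\frac1{\tau_+n}\le r_V(m+1)-r_V(m)\le\frac1{\tau_-n}.\qquad\square$$

**5. The Poincaré inequality: proof of Proposition 3.2.** We keep the notation of Section 4, and may assume $n\ge2$. The configuration $\sigma_N$ is a function of the independent variables $U_x$. By (3.2) and tensorization,

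$$\nu_V^N[g,g]\le\nu_V^N\big[(g-E[g(\sigma_N)])^2\big]\lesssim\operatorname{Var}(g(\sigma_N))\le\sum_{x\in V}E\big[\operatorname{Var}_x(g(\sigma_N))\big].\tag{5.1}$$

Here and below, a subscript $x$ means that all $U_y$ with $y\neq x$ are held fixed.

Fix $x$. Let $\sigma'_m$ and $T'_m$ be the configurations and times built from the births in $V\setminus\{x\}$. For $1\le k\le N$ put $t_k=T'_{N-k+1}$, so that $t_1>\dots>t_N$. Let $M$ be the number of particles of $\sigma_N$ at $x$. Then

$$g(\sigma_N)=\phi(M),\qquad\text{where }\phi(k)=g(\sigma'_{N-k}+k\delta^x).$$

We have $M\ge k$ exactly when at most $N-k$ births at other sites precede $S_{x,k}$, that is, when $S_{x,k}<t_k$. Therefore $P_x[M\ge k]=\mu_{t_k}[\eta\ge k]$.

Let $I_k=\mathbf 1(M\ge k)$. For $1\le j,k\le N$ we have $t_{j\vee k}\le t_k\le t_{j\wedge k}$. Since $\mu_t$ is stochastically increasing in $t$,

$$\begin{aligned}0\le\operatorname{Cov}_x(I_j,I_k)&=P_x[M\ge j\vee k]\;P_x[M<j\wedge k]\\&\le\mu_{t_k}[\eta\ge j\vee k]\;\mu_{t_k}[\eta<j\wedge k]=\mu_{t_k}[\mathbf 1(\eta\ge j),\mathbf 1(\eta\ge k)].\end{aligned}$$

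Summing over $j$ and using (4.1) and Lemma 4.1, we get

$$\sum_{j=1}^N\operatorname{Cov}_x(I_j,I_k)\le\mu_{t_k}[\eta,\mathbf 1(\eta\ge k)]\le\tau_+\,t_k\,\mu_{t_k}(k-1).$$

Now write $\phi(M)=\phi(0)+\sum_{k=1}^N\nabla\phi(k)I_k$ and expand the variance. As in the classical variance bounds of [4], the inequality $2ab\le a^2+b^2$ and the positivity of the covariances give

$$\operatorname{Var}_x(\phi(M))\le\sum_{j,k}(\nabla\phi(k))^2\operatorname{Cov}_x(I_j,I_k)\le\tau_+\sum_{k=1}^Nt_k\,\mu_{t_k}(k-1)\,(\nabla\phi(k))^2.\tag{5.2}$$

The factor $\mu_{t_k}(k-1)$ is the $P_x$-probability of the event $\{\eta_x(t_k)=k-1\}$. On this event, almost surely,

$$T_N=t_k,\qquad\sigma_{N-1}=\sigma'_{N-k}+(k-1)\delta^x,\qquad M=k-1.$$

So these events are disjoint, and on the $k$th one $\nabla\phi(k)=g(\sigma_{N-1}+\delta^x)-g(\sigma_N)$. Averaging (5.2) and applying (4.5) with $m=N-1$, we obtain

$$\begin{aligned}E\big[\operatorname{Var}_x(g(\sigma_N))\big]&\le\tau_+\,E\big[T_N\,(g(\sigma_{N-1}+\delta^x)-g(\sigma_{N-1}+\delta^{X_N}))^2\big]\\&\lesssim\frac{r_V(N)}n\sum_{y\in V}\nu_V^{N-1}\big[(g(\zeta+\delta^x)-g(\zeta+\delta^y))^2\big].\end{aligned}$$

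By (3.3), $r_V(N)\asymp N/n\asymp\alpha_V^N$. Summing over $x$ and using (5.1) and (2.3) completes the proof. $\square$

**6. Two sites with increasing rates: proof of Proposition 3.3.** In this section the constants in $\lesssim$ and $\asymp$ depend only on $K$. We compare $\pi$ with a binomial law and control the error by a Hardy-type inequality. Inequalities of this kind play a similar role in the Lyapunov function method [9].

For $1\le m\le N$, put

$$w(m)=u(m)\pi(m)=v(N-m+1)\pi(m-1),\qquad Q=\sum_{m=1}^Nw(m)(\nabla\varphi(m))^2.$$

Then

$$w(m)\asymp m\pi(m),\qquad w(m)\le KN\,(\pi(m)\wedge\pi(m-1)).\tag{6.1}$$

We may assume $\pi[\varphi^2]=1$, and must show that $\operatorname{Ent}_\pi(\varphi^2)\lesssim1+Q$.

6.1. *A Hardy-type inequality.* The function $\lambda(m)=u(m)-v(N-m)$ has increments in $[2/K,2K]$, and $\lambda(0)<0<\lambda(N)$. Let $m_0\in\{1,\dots,N\}$ be the first $m$ with $\lambda(m)\ge0$. From $\lambda(m_0-1)<0\le\lambda(m_0)$ we get

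$$m_0\wedge(N-m_0+1)\ge\frac N{1+K^2},\qquad|m-m_0|\lesssim1+|\lambda(m)|.\tag{6.2}$$

Summation by parts gives $\pi[\lambda h]=\sum_{m=1}^Nw(m)\nabla h(m)$ for every $h$. Take $h=\lambda\varphi^2$, for which

$$\nabla h(m)=\varphi(m)\varphi(m-1)\nabla\lambda(m)+\big[(\lambda\varphi)(m)+(\lambda\varphi)(m-1)\big]\nabla\varphi(m).$$

By (6.1) and the Cauchy–Schwarz inequality, $H=\pi[\lambda^2\varphi^2]$ satisfies $H\lesssim N+\sqrt{NHQ}$. Hence $H\lesssim N(1+Q)$. With $R(m)=1+(m-m_0)^2/N$, (6.2) now gives

$$\pi[R\varphi^2]\lesssim1+Q,\qquad\pi[R]\lesssim1,\tag{6.3}$$

where the second bound is the case $\varphi\equiv1$ of the first.

6.2. *Comparison with a binomial law.* For $1\le m\le N$,

$$\frac{\pi(m)}{\pi(m-1)}=\frac{N-m+1}m\,e^{-\theta(m)},\qquad\theta(m):=\log\frac{u(m)}m-\log\frac{v(N-m+1)}{N-m+1}.$$

For $i,j\ge1$ we have $u(i)/i\in[1/K,K]$ and

$$\Big|\frac{u(i)}i-\frac{u(j)}j\Big|=\frac1j\Big|u(i)-u(j)+\frac{u(i)}i(j-i)\Big|\le\frac{2K|i-j|}j.$$

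The same holds for $v$. Take $j=m_0$ for $u$ and $j=N-m_0+1$ for $v$. By (6.2), this yields $|\theta(m)-\theta(m_0)|\lesssim|m-m_0|/N$.

Let $\beta$ be the binomial law with parameters $N$ and $p$, where $p/(1-p)=e^{-\theta(m_0)}$. Then $p\ge1/(1+K^2)$. The function $W=\log(\beta/\pi)$ has $\nabla W(m)=\theta(m)-\theta(m_0)$, so

$$|\nabla W(m)|\lesssim\frac{|m-m_0|}N\le1,\qquad|W-W(m_0)|\lesssim R.\tag{6.4}$$

Put $\psi=\varphi e^{-W/2}$. Then $\psi^2\beta=\varphi^2\pi$, and therefore

$$\operatorname{Ent}_\pi(\varphi^2)=\operatorname{Ent}_\beta(\psi^2)+\pi[\varphi^2W].\tag{6.5}$$

For the first term, (6.1) and (6.4) give

$$\begin{aligned}m\beta(m)(\nabla\psi(m))^2&=m\pi(m)\big(\varphi(m)-e^{\nabla W(m)/2}\varphi(m-1)\big)^2\\&\lesssim w(m)(\nabla\varphi(m))^2+\pi(m-1)R(m-1)\varphi(m-1)^2.\end{aligned}$$

By (2.2) and (6.3), it follows that $\operatorname{Ent}_\beta(\psi^2)\lesssim1+Q$.

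For the second term, Jensen's inequality gives $\pi[W]\le\log\pi[e^W]=0$. Hence, by (6.4) and (6.3),

$$\pi[\varphi^2W]\le\pi\big[(\varphi^2-1)(W-W(m_0))\big]\lesssim\pi[(\varphi^2+1)R]\lesssim1+Q.$$

Inserting both bounds in (6.5) proves Proposition 3.3. $\square$
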